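\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Matching regularity and concave operators]{Matching regularity and concave operators\\ in unconstrained free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a convex or concave uniformly elliptic operator, and let $u\in C^1(B_1)$ solve $F(D^2u)=1$ in an arbitrary open set $\Omega$. We prove that any concave modulus of continuity of $\nabla u$ on $B_1\setminus\Omega$ is inherited in all of $B_{1/2}$, up to a universal factor and a Lipschitz term. This answers the matching regularity question of Figalli and Shahgholian for these operators. The theorem is proved for merely continuous solutions, in a form that contains their $C^{1,1}$ estimate.

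We then consider concave operators that are linear on nonnegative matrices, such as Pucci's minimal operator. We classify the global solutions of $F(D^2u)=\chi_{\{\nabla u\neq0\}}$ with no sign or thickness assumption, and we show that thickness at one point and one scale makes the free boundary $C^1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
In the classical obstacle problem \cite{Caff,Caff2} the solution stays on one side of the obstacle. This sign drives the regularity of both the solution and the free boundary. In an unconstrained problem one only knows that an equation holds in some open set $\Omega$, and that the solution matches given data outside $\Omega$.

For the Laplacian, such problems were treated with monotonicity formulas in \cite{CKS,CSS} and with harmonic analysis in \cite{ALS}. Figalli and Shahgholian \cite{FS} studied $W^{2,n}$ solutions of
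\begin{equation}\label{eq:FS}
\left\{\begin{array}{ll}
F(D^2u)=1&\text{a.e. in }B_1\cap\Omega,\\
|D^2u|\le K&\text{a.e. in }B_1\setminus\Omega,
\end{array}\right.
\end{equation}
and proved that they are $C^{1,1}$ when $F$ is convex or concave; see also \cite{IM}. They also proved that the free boundary is $C^1$ for convex $F$, when $\nabla u$ vanishes outside $\Omega$ and the coincidence set is thick at all nearby points and all scales. We address two questions left by that work.

The first is \emph{matching regularity}: does the smoothness of the data outside $\Omega$ always pass across $\p\Omega$? In the survey \cite[Section 2.2]{FS2} it is asked whether $\nabla u\in C^\alpha(B_1\setminus\Omega)$ implies $u\in C^{1,\alpha}$, and the question is noted to be nontrivial even for the Laplacian. The difficulty is that nothing controls $F(D^2u)$ outside $\Omega$, so the $W^{2,p}$ and BMO estimates behind \cite{ALS,FS} are lost. Results of this kind are classical for the constrained linear problem \cite{CK}, and for holomorphic functions in arbitrary planar domains \cite{Tam,GHH}.

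The second question is the regularity of the free boundary for \emph{concave} operators. Convexity of $F$ is used in \cite{Lee,FS} to make $\p_{ee}u$ a supersolution of the linearized equation, which leads to the convexity of global solutions. For concave $F$ this function is a subsolution, and the argument breaks down. A non-convex problem is studied in \cite{LP}, but we know of no classification of global solutions for Pucci's minimal operator, even when $u\ge0$.

\subsection{Setting of the problem}
Let $\PP^\pm$ be the Pucci operators with constants $0<\lambda_0\le\lambda_1$:
$$
\PP^-(M):=\inf_{\lambda_0\Id\le A\le\lambda_1\Id}\tr(AM),\qquad
\PP^+(M):=\sup_{\lambda_0\Id\le A\le\lambda_1\Id}\tr(AM).
$$
We write $|M|$ for the operator norm and $M=M^+-M^-$ for the decomposition into positive and negative parts. A constant is \emph{universal} if it depends only on $n,\lambda_0,\lambda_1$. We use the following hypotheses.
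\begin{enumerate}
\item[(H0)] $F(0)=0$.
\item[(H1)] $\PP^-(M-N)\le F(M)-F(N)\le\PP^+(M-N)$ for all symmetric $M,N$.
\item[(H2)] $F$ is convex or concave.
\item[(H3)] $F$ is concave, and for some positive definite matrix $A$ one has $F(M)=\tr(AM)$ whenever $M\ge0$.
\end{enumerate}
Condition (H3) holds for $\PP^-$. More generally, it holds for every Bellman operator $\inf_{B\in\mathcal A}\tr(BM)$ whose control set $\mathcal A$ has a least element.

The next definition requires no differentiability. It extends the notion of solution of Caffarelli and Salazar \cite{CS}.

\begin{definition}\label{def:sol}
Let $K\ge0$, let $\Lambda\subset B_1$ be any set, and let $g:\Lambda\to\R^n$. A bounded function $u\in C(B_1)$ \emph{solves the matching problem} with data $(K,g)$ if the following holds for every $\phi\in C^2$. At each local maximum $x$ of $u-\phi$,
$$
F(D^2\phi(x))\ge1,\quad\text{or}\quad D^2\phi(x)\ge-K\Id,\quad\text{or}\quad x\in\Lambda\text{ and }\nabla\phi(x)=g(x).
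$$
At each local minimum $x$ of $u-\phi$,
$$
F(D^2\phi(x))\le1,\quad\text{or}\quad D^2\phi(x)\le K\Id,\quad\text{or}\quad x\in\Lambda\text{ and }\nabla\phi(x)=g(x).
$$
\end{definition}

For an open set $\Omega$ and $\Lambda=B_1\setminus\Omega$, this covers the following cases.
\begin{enumerate}
\item[(i)] $u\in C^1(B_1)$ is a viscosity solution of $F(D^2u)=1$ in $B_1\cap\Omega$, and $g=\nabla u|_\Lambda$.
\item[(ii)] $u\in W^{2,n}(B_1)$, $F(D^2u)=1$ a.e.\ in $B_1\cap\Omega$, and $\nabla u=g$ a.e.\ on $\Lambda$ with $g$ continuous. An example is the no-sign obstacle problem with a $C^1$ obstacle $\psi$, where $\Omega=\{u\ne\psi\}$ and $g=\nabla\psi$.
\item[(iii)] $u\in W^{2,n}(B_1)$ solves \eqref{eq:FS}. Here the third alternative is not needed.
\end{enumerate}
Case (i) is immediate. Cases (ii) and (iii) follow from the Bony--Lions maximum principle \cite{Lions,CCKS}: if $u\in W^{2,n}$ and $u-\phi$ has a local maximum at $x$, then outside any given null set there are points $x_k\to x$ with $\nabla u(x_k)\to\nabla\phi(x)$ and $D^2u(x_k)\le D^2\phi(x)+o(1)$.

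\subsection{Main results}
By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{theorem}[Matching regularity]\label{thm:match}
Assume {\rm(H0)--(H2)}, and let $u$ solve the matching problem with data $(K,g)$. Suppose that $|g(x)-g(y)|\le\omega(|x-y|)$ on $\Lambda$ for some modulus $\omega$. Then $u\in C^1(B_{1/2})$, and for all $x,y\in B_{1/2}$
$$
|\nabla u(x)-\nabla u(y)|\le C\,\omega(|x-y|)+C\bigl(1+K+\|u\|_{L^\infty(B_1)}\bigr)|x-y|,
$$
where $C$ is universal.
\end{theorem}

The constant depends neither on $\omega$ nor on $\Lambda$. No Dini condition is needed for rough moduli, and no logarithm is lost for moduli close to Lipschitz. The case $\Omega=\emptyset$ shows that $\omega$ cannot be improved. Case (iii) gives the $C^{1,1}$ estimate of \cite{FS}, with a different proof.

Hypothesis (H2) can be dropped in the range where the equation itself has estimates. Let $\alpha_0\in(0,1)$ be the universal exponent of the interior $C^{1,\alpha_0}$ estimate for operators satisfying (H1) \cite[Corollary 5.7]{CC}.

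\begin{theorem}[General operators]\label{thm:general}
Assume only {\rm(H0)--(H1)}, and let $u$ solve the matching problem with $g\in C^\alpha(\Lambda)$, $0<\alpha<\alpha_0$. Then
$$
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\bigl(1+K+\|u\|_{L^\infty(B_1)}+[g]_{C^\alpha(\Lambda)}\bigr),\qquad C=C(n,\lambda_0,\lambda_1,\alpha).
$$
\end{theorem}

To study the free boundary we consider
\begin{equation}\label{eq:fb}
u\in W^{2,n}_{\rm loc},\qquad F(D^2u)=\chi_{\{\nabla u\ne0\}}\quad\text{a.e.}
\end{equation}
This includes the equation $F(D^2u)=\chi_{\{u\neq0\}}$, for whose solutions $\{u=0\}$ and $\{\nabla u=0\}$ differ by a null set. Set $Z(u):=\{\nabla u=0\}$; the free boundary is $\p Z(u)$. A \emph{global solution} is a solution of \eqref{eq:fb} in $\R^n$ with at most quadratic growth.

\begin{theorem}[Global solutions]\label{thm:global}
Assume {\rm(H0), (H1), (H3)}. Let $u$ be a global solution that is not a polynomial of degree at most two. Then $u$ is convex, and $v:=u-\min u$ solves the classical obstacle problem
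$$
v\ge0,\qquad \tr(AD^2v)=\chi_{\{v>0\}}\quad\text{in }\R^n.
$$
In particular $Z(u)$ is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid.
\end{theorem}

The list of shapes comes from the theorem of Eberle, Figalli and Weiss \cite{EFW} for the Laplacian. Conversely, global solutions of the classical problem with nonempty coincidence set are convex \cite{Caff2}, so under (H3) they all solve \eqref{eq:fb}.

As in \cite{FS}, let $\operatorname{MD}(E)$ be the least width of a slab containing $E$, and put
$$
\delta_r(u,x):=\frac{\operatorname{MD}(Z(u)\cap B_r(x))}{r}.
$$

\begin{theorem}[Free boundary regularity]\label{thm:fb}
Assume {\rm(H0), (H1), (H3)}. Let $u$ solve \eqref{eq:fb} in $B_1$, with $|u|\le M$ and $0\in\p Z(u)$. For every $\e>0$ there are $r_0,c>0$, depending only on $\e$, $M$ and $F$, with the following property. If $\delta_r(u,0)\ge\e$ for a single $r\le r_0$, then $\p Z(u)\cap B_{cr}$ is a $C^1$ graph.

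Consequently, at each free boundary point $x$, either $\p Z(u)$ is a $C^1$ graph near $x$, or $\delta_r(u,x)\to0$ as $r\to0$ and every blow-up at $x$ is a quadratic polynomial.
\end{theorem}

\begin{remark}
Theorems \ref{thm:global} and \ref{thm:fb} do not settle the case of a general concave operator. Without (H3) we obtain only the Hessian bound of Proposition \ref{prop:trace}. We also do not treat operators depending on $x$, which are allowed in the question of \cite{FS2}.
\end{remark}

Both parts of the paper rest on a comparison principle, Lemma \ref{lem:comp}. A test function that is strictly concave in one direction can touch $u$ from above on $\Lambda$ only along an essentially $(n-1)$-dimensional set. Such test functions therefore see the equation everywhere.

Several ideas are borrowed. Lemmas \ref{lem:lip} and \ref{lem:compact} adapt arguments of Imbert and Silvestre \cite{IS}, and Lemma \ref{lem:comp} is a quantitative relative of their cutting lemma. The principle that a large Hessian stabilizes comes from \cite{ALS,FS}. The iteration is in the spirit of Savin \cite{Savin}. The blow-up at an extremal second derivative and the directional monotonicity argument follow \cite{CKS,FS}.

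Section \ref{sec:match} contains the proofs of Theorems \ref{thm:match} and \ref{thm:general}. Global solutions are classified in Section \ref{sec:global}. Section \ref{sec:mono} treats directional monotonicity, and Theorem \ref{thm:fb} is proved in Section \ref{sec:fb}.

\section{Proof of Theorems \ref{thm:match} and \ref{thm:general}}\label{sec:match}

\subsection{Technical preliminaries}
Throughout this section $G$ satisfies (H1). We write $w\in\Sol(G,K,g)$ if Definition \ref{def:sol} holds with $G$ in place of $F-1$. The set $\Lambda$ is always the domain of $g$.

Let $w\in\Sol(G,K,g)$. Then $-w\in\Sol(-G(-\,\cdot),K,-g)$. If $\ell$ is affine and $M,r>0$, then
\begin{equation}\label{eq:scale}
\frac{(w-\ell)(x+r\,\cdot)}{Mr^2}\in\Sol\Bigl(\frac{G(M\,\cdot)}{M},\ \frac KM,\ \frac{g(x+r\,\cdot)-\nabla\ell}{Mr}\Bigr).
\end{equation}
These operations preserve (H1) and (H2). We measure flatness by
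$$
E_w(x,r):=\min_{\ell\text{ affine}}\|w-\ell\|_{L^\infty(B_r(x))}.
$$

We use the Evans--Krylov theorem \cite[Theorem 6.6]{CC}: if $G$ satisfies (H0)--(H2) and $G(D^2h)=0$ in $B_1$, then $\|h\|_{C^{2,\bar\alpha}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}$ with $C,\bar\alpha$ universal. By scaling, an entire solution of $G(D^2h)=\text{const}$ with at most quadratic growth is a polynomial of degree at most two.

\begin{lemma}\label{lem:lip}
Let $w\in\Sol(G,K,g)$ in $B_1$. Suppose that $|w|$, $|G(0)|$, $K$ and $\osc_\Lambda g$ are all at most $1$. Then $w$ is Lipschitz in $B_{1/2}$, with a universal constant.
\end{lemma}

\begin{proof}
Let $L_0\ge128$ be a large universal constant. Since $\osc g\le1$, for one of $L=L_0$ and $L=10L_0$ the annulus $\{L/4\le|\xi|\le2L\}$ misses $g(\Lambda)$. Fix this $L$ and a point $z\in B_{1/2}$. Let $\psi(t):=t-t^{3/2}/3$, and on $\overline{B_{1/4}(z)}\times\overline{B_{1/4}(z)}$ consider
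$$
\Phi(x,y):=w(x)-w(y)-L\psi(|x-y|)-32\bigl(|x-z|^2+|y-z|^2\bigr).
$$
It suffices to show that $\Phi\le0$.

A positive maximum would be attained at an interior point with $x\ne y$. Let $e:=(x-y)/|x-y|$. The theorem on sums \cite[Theorem 3.2]{CIL} gives a limiting superjet $(a,X)$ of $w$ at $x$ and a limiting subjet $(b,Y)$ at $y$. Since $1/2\le\psi'\le1$ and $\psi''\le-1/4$ on $(0,1]$, they satisfy
$$
\tfrac L2-16\le|a|,|b|\le L+16,\qquad X-Y\le130\Id,\qquad (X-Y)e\cdot e\le130-L.
$$
Thus $a$ and $b$ lie in the interior of the annulus, and the third alternative of Definition \ref{def:sol} is excluded. Either of the other two gives $G(X)\ge-C$ and $G(Y)\le C$. Hence
$$
-2C\le G(X)-G(Y)\le\PP^+(X-Y)\le C-\lambda_0L,
$$
which is false for $L_0$ large.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $U$ be a ball or $\R^n$. Let $w_k\in\Sol(G_k,K_k,g_k)$ be locally uniformly bounded, on domains exhausting $U$. Suppose that $G_k(0)\to0$, $K_k\to0$, and that the oscillation of $g_k$ on each compact set tends to $0$. Then, along a subsequence, $G_k\to G$ and $w_k\to w$ locally uniformly, and $G(D^2w)=0$ in $U$ in the viscosity sense.
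\end{lemma}

\begin{proof}
Convergence follows from (H1) and Lemma \ref{lem:lip}, and $G(0)=0$. By symmetry it is enough to show that $w$ is a subsolution.

Fix a ball $B\Subset U$. Along a further subsequence, either $g_k$ converges uniformly on $\Lambda_k\cap B$ to a constant vector $q$, or $g_k(\Lambda_k\cap B)$ eventually misses each bounded set. Note that $N\ge0$ implies $G(N)\ge0$. The usual stability argument therefore gives $G(D^2\phi(x))\ge0$ at every local maximum $x\in B$ of $w-\phi$, except possibly, in the first case, when $\nabla\phi(x)=q$.

Suppose that $\phi$ is a quadratic polynomial with Hessian $N$, that $G(N)<0$, and that $w-\phi$ has a strict local maximum. We may assume that it is attained at $0$ and equals $0$. Then $\nabla\phi(0)=q$. Since $G(N)<0$, there are a unit vector $e$ and $\nu>0$ with $Ne=-\nu e$.

For small $t>0$, the function $w-\phi-t\,e\cdot x$ attains its maximum over a fixed small ball at an interior point $x_t$. Again $\nabla\phi(x_t)+te=q$. Thus $Nx_t=-te$, and $x_t\cdot e=t/\nu>0$. So the value at $x_t$ is negative, while the value at $0$ is zero. This is a contradiction.
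\end{proof}

The next lemma is the main tool.

\begin{lemma}\label{lem:comp}
Let $0<\mu\le L$ and $0\le\e\le1$, and let $B$ be a ball of radius at most $1$. Let $w\in C(\overline B)$ belong to $\Sol(G,\mu/2,g)$ in $B$, with
\begin{equation}\label{eq:g}
|g(x)-g(y)|\le\tfrac\mu2|x-y|+\e\qquad\text{on }\Lambda .
\end{equation}
Let $\phi\in C^2(\overline B)$ satisfy, for some unit vector $e$,
$$
G(D^2\phi)\le0,\qquad|D^2\phi|\le L,\qquad\p_{ee}\phi\le-\mu\qquad\text{in }B.
$$
Then
$$
\max_{\overline B}(w-\phi)\le\max_{\p B}(w-\phi)+C\e^{1/n},\qquad C=C(n,\mu,L).
$$
\end{lemma}

\begin{proof}
We may assume $\e>0$. Subtracting a small multiple of $|x|^2$ from $\phi$, and enlarging $L$, we may also assume $G(D^2\phi)<0$. Suppose that
$$
m:=\max_{\overline B}(w-\phi)-\max_{\p B}(w-\phi)>0.
$$
For each $b\in B_{m/2}$ choose a maximum point $x_b$ of $w-\phi-b\cdot x$ in $\overline B$. It is interior. The first two alternatives of Definition \ref{def:sol} fail there, so
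$$
x_b\in\Lambda,\qquad b=g(x_b)-\nabla\phi(x_b).
$$

Take $b,\bar b\in B_{m/2}$. Let $h:=x_b-x_{\bar b}$, and let $h'$ be the projection of $h$ onto $e^\perp$. If $N$ is the average of $D^2\phi$ on the segment joining the two points, then
\begin{equation}\label{eq:bb}
b-\bar b=g(x_b)-g(x_{\bar b})-Nh.
\end{equation}
Adding the inequalities that express the maximality of $x_b$ and $x_{\bar b}$ gives $(b-\bar b)\cdot h\le0$. Also
$$
Nh\cdot h\le-\mu(h\cdot e)^2+2L|h||h'|\le-\mu|h|^2+3L|h||h'|.
$$
Multiplying \eqref{eq:bb} by $h$ and using \eqref{eq:g}, we obtain $\frac\mu2|h|\le3L|h'|+\e$. Inserting this in \eqref{eq:bb} yields
$$
|b-\bar b|\le C(|h'|+\e).
$$

Cover the projection of $B$ onto $e^\perp$ by $C\e^{1-n}$ balls of radius $\e$. Group the slopes $b$ according to the ball that contains the projection of $x_b$. This covers $B_{m/2}$ by $C\e^{1-n}$ sets of diameter at most $C\e$. Hence $m^n\le C\e$.
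\end{proof}

We deduce an improvement of flatness near polynomials with indefinite Hessian. Call a matrix $P$ \emph{$(\mu,L)$-indefinite} if $|P|\le L$ and $P$ has one eigenvalue $\ge2\mu$ and one $\le-2\mu$.

\begin{lemma}\label{lem:improve}
There are universal constants $\theta\in(0,1/4]$, $\sigma:=\theta^2/12$ and $c_0,C_0>0$ with the following property. Let $G$ satisfy {\rm(H1)--(H2)}, and let $w\in\Sol(G,\mu/2,g)$ in $B_1$, where $g$ satisfies \eqref{eq:g} with $0\le\e\le1$. Let $p$ be a quadratic polynomial whose Hessian $P$ is $(\mu,L)$-indefinite, with $G(P)=0$. Set $v:=w-p$. Suppose that for some $t\in(0,1/4]$ and $0<\eta\le c_0\mu t^2$,
\begin{equation}\label{eq:modulus}
|v|\le\eta\ \text{ in }B_1,\qquad |v(x)-v(y)|\le\sigma\eta\ \text{ for }x,y\in\overline B_{3/4},\ |x-y|\le t.
\end{equation}
Then there is a quadratic polynomial $\tilde p$ with $G(D^2\tilde p)=0$, $|D^2\tilde p-P|\le C_0\eta$, and
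$$
|w-\tilde p|\le\tfrac12\theta^2\eta+C(n,\mu,L)\,\e^{1/n}\qquad\text{in }B_\theta .
$$
\end{lemma}

\begin{proof}
Let $h$ solve $G(P+D^2h)=0$ in $B_{3/4}$ with $h=v$ on $\p B_{3/4}$. Then $|h|\le\eta$ and $\PP^-(D^2h)\le0\le\PP^+(D^2h)$.

Let $z\in\p B_{3/4}$, and let $B_{t/4}(y)$ be the exterior tangent ball at $z$. For $k$ and $C$ large and universal, compare $\pm(h-v(z))$ in $B_{3/4}\cap B_{t/2}(y)$ with the supersolution
$$
\sigma\eta+C\eta\bigl(1-(t/4)^k|x-y|^{-k}\bigr).
$$
Together with $|h|\le\eta$, this gives
$$
|h(x)-v(z)|\le\sigma\eta+C_1\eta\,|x-z|/t\qquad\text{in }B_{3/4},
$$
with $C_1\ge1$ universal. Put $s:=\sigma t/C_1$ and $B:=B_{3/4-s}$. By \eqref{eq:modulus}, $|h-v|\le3\sigma\eta$ on $\p B$.

By the Evans--Krylov theorem, $|D^2h|\le C\eta/s^2\le\mu$ in $\overline B$, provided $c_0$ is small in terms of $\sigma$. So Lemma \ref{lem:comp} applies to $w$ and $p+h$, and also to $-w$ and $-(p+h)$. It gives
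$$
|v-h|\le3\sigma\eta+C(n,\mu,L)\,\e^{1/n}\qquad\text{in }B.
$$

Let $T$ be the second order Taylor polynomial of $h$ at $0$. Then $G(P+D^2T)=0$, $|D^2T|\le C_0\eta$, and $|h-T|\le C_0\eta\,\theta^{2+\bar\alpha}$ in $B_\theta$, with $C_0$ universal. Choose $\theta$ so that $C_0\theta^{\bar\alpha}\le1/4$, and take $\tilde p:=p+T$.
\end{proof}

The following proposition is the core of Theorem \ref{thm:match}. It concerns data that are Lipschitz only at distances larger than $\rho$.

\begin{proposition}\label{prop:core}
There is a universal $\delta\in(0,1)$ such that the following holds for every $\rho>0$. Let $G$ satisfy {\rm(H1)--(H2)}, and let $w\in\Sol(G,\delta,g)$ in $B_1$, with
$$
|w|\le\delta,\qquad|G(0)|\le\delta,\qquad|g(x)-g(y)|\le\delta(|x-y|+\rho).
$$
Suppose that $E_w(x,r)\le4r^2$ whenever $r\ge\rho$ and $B_r(x)\subset B_1$. Then $E_w(0,r)<r^2$ for all $r\in[\rho,1]$.
\end{proposition}

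\begin{proof}
We first fix a small universal $\kappa>0$, subject to the conditions below, and then take $\delta$ small in terms of $\kappa$.

\emph{Step 1: approximation by polynomials.} We claim that for $x\in B_{1/2}$ and $\rho\le r\le2\sqrt\delta$ there is a polynomial $q_{x,r}$ of degree at most two such that
\begin{equation}\label{eq:zyg}
G(D^2q_{x,r})=0,\qquad|w-q_{x,r}|\le\kappa r^2\quad\text{in }B_r(x).
\end{equation}
Suppose that this fails along a sequence with $\delta_k\to0$, at centers $x_k$ and radii $r_k$. Let $\ell_k$ realize $E_{w_k}(x_k,r_k)$, and set $W_k:=r_k^{-2}(w_k-\ell_k)(x_k+r_k\,\cdot)$.

For $1\le R\le1/(2r_k)$ we have $E_{W_k}(0,R)\le4R^2$. Comparing the optimal affine functions at consecutive dyadic radii gives $|W_k|\le CR^2$ in $B_R$. The rescaled field oscillates by at most $\delta_k(2R+1)$ in $B_R$.

By Lemma \ref{lem:compact}, a subsequence converges to an entire solution of a convex or concave equation, with at most quadratic growth. The limit is therefore a polynomial $q$ of degree at most two, and $G_k(D^2q)\to0$. Adding $o(1)|x|^2$ to $q$ makes it an exact solution for $G_k$. This contradicts the failure of \eqref{eq:zyg}.

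\emph{Step 2: the starting scale.} Suppose that $E_w(0,\bar r)\ge\bar r^2$ for some $\bar r\in[\rho,1]$. Since $|w|\le\delta$, we have $\bar r\le\sqrt\delta$. By continuity there is $r_0\in(\bar r,2\sqrt\delta]$ with $E_w(0,r_0)=r_0^2/4$.

Every quadratic polynomial $p$ satisfies $|D^2p|/4\le E_p(0,r)/r^2\le|D^2p|/2$. Hence $p_0:=q_{0,r_0}$ satisfies
\begin{equation}\label{eq:p0}
\tfrac12-2\kappa\le|D^2p_0|\le1+4\kappa .
\end{equation}
If $G(P)=0$, then (H1) gives $\lambda_0\tr P^\pm\le\lambda_1\tr P^\mp+\delta$. So there is a universal $\mu>0$ such that, for $\delta$ small, every $P$ with $G(P)=0$ and $1/4\le|P|\le3/2$ is $(\mu,2)$-indefinite. We require $\delta\le\mu/2$.

\emph{Step 3: iteration.} Set
$$
r_j:=\theta^jr_0,\qquad\eta_j:=\kappa\bigl(2^{-j}+(\rho/r_j)^{1/n}\bigr),\qquad N:=4/\sigma.
$$
Let $J$ be the first index with $r_J<N\bar r$. Since $\theta N\ge1$ and $r_0>\bar r$, we have $r_J\ge\bar r\ge\rho$. Thus $\eta_j\le2\kappa$ for $j\le J$, and $\sum_{j\le J}\eta_j\le C\kappa$.

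We construct quadratic polynomials $p_j$, $0\le j\le J$, with
\begin{equation}\label{eq:iter}
G(D^2p_j)=0,\qquad|w-p_j|\le\eta_jr_j^2\ \text{ in }B_{r_j},\qquad|D^2p_j-D^2p_0|\le C_0\sum_{i<j}\eta_i .
\end{equation}
For $\kappa$ small, \eqref{eq:p0} and \eqref{eq:iter} imply $1/4\le|D^2p_j|\le3/2$.

The case $j=0$ is \eqref{eq:zyg}. Assume \eqref{eq:iter} for some $j<J$, and let $v:=r_j^{-2}(w-p_j)(r_j\,\cdot)$. To verify \eqref{eq:modulus}, define $s>0$ by $\kappa s^2=\sigma\eta_j/4$. Then $s\le1/4$. Since $r_j\ge N\rho$,
$$
s^2\ge\frac\sigma4\,\frac\rho{r_j}\ge\Bigl(\frac\rho{r_j}\Bigr)^2 .
$$
So \eqref{eq:zyg} applies at radius $sr_j$. It shows that, for each $x\in\overline B_{3/4}$, the function $v$ is within $\sigma\eta_j/4$ of a polynomial of degree at most two in $B_s(x)$. That polynomial is bounded by $2\eta_j$ there, so its gradient is at most $C\eta_j/s$.

Therefore \eqref{eq:modulus} holds with $\eta=\eta_j$ and $t=cs$, where $c\in(0,1)$ is universal. The condition $\eta_j\le c_0\mu t^2$ becomes $\kappa\le c_0c^2\mu\sigma/4$, which we may assume.

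Apply Lemma \ref{lem:improve} with $\e=\delta\rho/r_j$ and scale back. We obtain $p_{j+1}$ with
$$
r_{j+1}^{-2}\|w-p_{j+1}\|_{L^\infty(B_{r_{j+1}})}\le\tfrac12\eta_j+C\delta^{1/n}(\rho/r_j)^{1/n}\le\eta_{j+1},
$$
provided $C\delta^{1/n}\le\kappa/2$. This proves \eqref{eq:iter} for $j+1$.

Finally, since $\bar r\le r_J<N\bar r$,
$$
E_w(0,\bar r)\le\tfrac12|D^2p_J|\,\bar r^2+\eta_Jr_J^2\le\bigl(\tfrac34+2N^2\kappa\bigr)\bar r^2<\bar r^2
$$
for $\kappa$ small. This contradicts the choice of $\bar r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:match}}
Fix $\rho\in(0,1/16]$ and put
$$
M:=1+K+\|u\|_{L^\infty(B_1)}+\omega(\rho)/\rho .
$$
By the concavity of $\omega$, we have $|g(x)-g(y)|\le M(|x-y|+\rho)$ on $\Lambda$. Let $d(x):=1-|x|$ and
$$
S:=\sup\Bigl\{d(x)^2\,\frac{E_u(x,r)}{r^2}\ :\ x\in B_1,\ \rho\le r\le\frac{d(x)}2\Bigr\}.
$$
This is finite because $r\ge\rho$. We claim that $S\le32M/\delta$.

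Suppose not, and choose an admissible pair $(\bar x,\bar r)$ at which the quantity in braces is at least $S/2$. Set
$$
\bar M:=\frac{E_u(\bar x,\bar r)}{\bar r^2},\qquad R:=\frac{d(\bar x)}4,\qquad w:=\frac{u(\bar x+R\,\cdot)}{\bar MR^2}.
$$
Then $\bar M\ge\bar MR^2\ge S/32\ge M/\delta$. By \eqref{eq:scale}, $w$ satisfies the smallness assumptions of Proposition \ref{prop:core}, with $\rho/R$ in place of $\rho$.

If $r\ge\rho$ and $B_r(x)\subset B_R(\bar x)$, then $d(x)\ge3d(\bar x)/4$ and $r\le d(x)/2$. Hence
$$
E_u(x,r)\le\frac{Sr^2}{d(x)^2}\le4\bar Mr^2,
$$
which is the remaining assumption. Also $\bar M\bar r^2\le\|u\|_{L^\infty}\le\delta\bar MR^2$, so $\bar r\le R$. But $E_w(0,\bar r/R)=(\bar r/R)^2$, contrary to Proposition \ref{prop:core}. This proves the claim.

Now let $x\in B_{1/2}$. By the claim, there is an affine function $\ell$ with $|u-\ell|\le CM\rho^2$ in $B_{4\rho}(x)$. In this ball $g$ oscillates by at most $9M\rho$. Lemma \ref{lem:lip} and \eqref{eq:scale} show that $u-\ell$ is Lipschitz in $B_{2\rho}(x)$ with constant $CM\rho$. So the essential oscillation of $\nabla u$ in $B_{2\rho}(x)$ is at most
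$$
CM\rho=C\omega(\rho)+C\bigl(1+K+\|u\|_{L^\infty(B_1)}\bigr)\rho .
$$
Since $\rho\in(0,1/16]$ is arbitrary, $u\in C^1(B_{1/2})$ and the estimate holds for $|x-y|\le1/16$. For the other pairs, divide the segment $[x,y]$ into sixteen equal parts.\qed

\subsection{Proof of Theorem \ref{thm:general}}
By Lemma \ref{lem:compact} and the interior $C^{1,\alpha_0}$ estimate, there are $\vartheta,\tau\in(0,1)$, depending only on $n,\lambda_0,\lambda_1,\alpha$, such that for $w\in\Sol(G,K,g)$ in $B_1$
\begin{equation}\label{eq:step}
|w|\le1,\quad|G(0)|+K+\osc g\le\tau\quad\Longrightarrow\quad E_w(0,\vartheta)\le\vartheta^{1+\alpha}.
\end{equation}
Let $M:=8\tau^{-1}(1+K+\|u\|_{L^\infty}+[g]_{C^\alpha})$ and $x\in B_{1/2}$. The bound $E_u(x,r)\le Mr^{1+\alpha}$ holds for $r=1/2$. Suppose it holds for some $r\le1/2$, with optimal affine function $\ell$. By \eqref{eq:scale}, the function $(u-\ell)(x+r\,\cdot)/(Mr^{1+\alpha})$ satisfies the assumptions of \eqref{eq:step}. So the bound holds for $\vartheta r$.

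By induction, $E_u(x,r)\le CMr^{1+\alpha}$ for all $x\in B_{1/2}$ and $r\le1/2$. This is the desired estimate.\qed

\section{Global solutions}\label{sec:global}

From now on $F$ is concave and satisfies (H0)--(H1). We begin with some facts about \eqref{eq:fb}.

By Theorem \ref{thm:match}, solutions are locally $C^{1,1}$, and global solutions have bounded Hessian. Let $u$ be a $C^1_{\rm loc}$ limit of solutions with uniformly bounded Hessians. Then $u$ is again a solution, because the equation passes to the limit in $\{\nabla u\neq0\}$ and $D^2u=0$ a.e.\ on $Z(u)$.

Let $Z^*(u)\subset Z(u)$ be the closed set of points all of whose neighborhoods meet $Z(u)$ in positive measure. Outside $Z^*(u)$ we have $F(D^2u)=1$ a.e. So $u$ is a viscosity solution there \cite{CCKS}, and hence of class $C^{2,\bar\alpha}_{\rm loc}$.

\subsection{Solutions close to a non-convex polynomial}

\begin{lemma}\label{lem:null}
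Let $p$ be a non-convex quadratic polynomial with $F(D^2p)=1$. There is $\eta>0$ such that, if $u$ solves \eqref{eq:fb} in $B_4$ and $|u-p|\le\eta$ there, then $|Z(u)\cap B_2|=0$.
\end{lemma}

\begin{proof}
Since $F(0)=0$, the matrix $P:=D^2p$ also has a positive eigenvalue. Choose $\mu,L$ so that every $P'$ with $|P'-P|\le\mu$ is $(\mu,L)$-indefinite.

Let $U$ solve \eqref{eq:fb} in $B_1$. Then $U\in\Sol(F-1,0,g)$, with $\Lambda=Z(U)$ and $g=0$. Let $p'$ be a quadratic polynomial with $F(D^2p')=1$ and $|D^2p'-P|\le\mu$, and put $v:=U-p'$.

Outside $Z(U)$ we have $\PP^-(D^2v)\le0\le\PP^+(D^2v)$. Almost everywhere on $Z(U)$, the matrix $D^2v=-D^2p'$ is $(\mu,L)$-indefinite. Hence the same two inequalities hold a.e.\ in $B_1$, for Pucci operators whose constants depend also on $\mu$ and $L$. The Krylov--Safonov theorem \cite[Chapter 4]{CC} gives
$$
[v]_{C^\beta(\overline B_{3/4})}\le C\|v\|_{L^\infty(B_1)},
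$$
with $\beta$ and $C$ independent of $U$ and $p'$. So the second condition in \eqref{eq:modulus} follows from the first, with a fixed $t>0$.

Take $\eta\le c_0\mu t^2$ with $2C_0\eta\le\mu$. Around any $x\in B_2$ we can then iterate Lemma \ref{lem:improve} with $\e=0$. We obtain quadratic polynomials $p_j$ with
$$
|u-p_j|\le2^{-j}\eta\,\theta^{2j}\ \text{ in }B_{\theta^j}(x),\qquad|D^2p_j-P|\le\mu .
$$
If $u$ is twice differentiable at $x$, it follows that $|D^2u(x)-P|\le\mu$, so $D^2u(x)\ne0$. Since $D^2u=0$ a.e.\ on $Z(u)$, the lemma follows.
\end{proof}

\subsection{Classification of global solutions}
Concavity gives upper bounds for second derivatives. We apply it to the sum of the positive eigenvalues.

\begin{proposition}\label{prop:trace}
Let $F$ be concave and satisfy {\rm(H0)--(H1)}. Let $u$ be a global solution that is not a polynomial of degree at most two. Then $Z^*(u)\neq\emptyset$, and
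$$
\tr(D^2u)^+\le m_F:=\max\{\tr N:\ N\ge0,\ F(N)=1\}\qquad\text{a.e. in }\R^n.
$$
\end{proposition}

\begin{proof}
If $Z^*(u)$ were empty, $u$ would be a polynomial by the Evans--Krylov theorem. Suppose that $m:=\operatorname{ess\,sup}\tr(D^2u)^+>m_F$. Since $D^2u=0$ a.e.\ on $Z(u)$, there are points $y_j\notin Z^*(u)$ with $\tr(D^2u(y_j))^+\to m$. Set
$$
d_j:=\operatorname{dist}(y_j,Z^*(u)),\qquad u_j(x):=\frac{u(y_j+d_jx)-u(y_j)}{d_j^2}.
$$
Then $Z^*(u_j)$ misses $B_1$ and meets $\p B_1$. The Hessians of the $u_j$ are uniformly bounded, and each $\nabla u_j$ vanishes at a point of $\p B_1$. So a subsequence converges to a global solution $U$, in $C^1_{\rm loc}(\R^n)$ and in $C^2_{\rm loc}(B_1)$. We show that $U$ is a non-convex polynomial.

Let $O$ be the component of $\R^n\setminus Z^*(U)$ that contains $B_1$. Recall that $\tr M^+=\max_\Pi\tr(\Pi M)$, where $\Pi$ ranges over orthogonal projections. Each inequality $\tr(\Pi D^2u_j)\le m$ passes to the limit. Therefore $\tr(D^2U)^+\le m$ in $O$, with equality at $0$.

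Rotate the coordinates so that $e_1,\dots,e_k$ span the positive eigenspace of $D^2U(0)$. Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and let $\Pi$ now be the projection onto $\R^k$. By concavity, the average
$$
U^h(x):=\frac1{2k}\sum_{i=1}^k\bigl(U(x+he_i)+U(x-he_i)\bigr)
$$
satisfies $F(D^2U^h)\ge1=F(D^2U)$ on compact subsets of $O$, for $h$ small. Thus $\PP^+(D^2(U^h-U))\ge0$. Divide by $h^2$ and let $h\to0$. We find that the continuous function $\Delta_{x'}U$ is a viscosity subsolution for $\PP^+$ in $O$. It attains its maximum $m$ at $0$, so $\Delta_{x'}U\equiv m$ in $O$ by the strong maximum principle.

Let $x\in O$ and $M:=D^2U(x)$. From $\tr(\Pi M)=m\ge\tr M^+$ we get
$$
\tr\bigl((\Id-\Pi)M^+\bigr)=\tr(\Pi M^-)=0 .
$$
So $M$ is block diagonal, with $M^+$ acting on $\R^k$ and $-M^-$ on $\R^{n-k}$. Moreover $M^-\ne0$. Otherwise $M\ge0$, $F(M)=1$ and $\tr M=m>m_F$, which is impossible. In particular $k<n$, and
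\begin{equation}\label{eq:split}
D_{x'}D_{x''}U=0,\qquad\Delta_{x'}U=m,\qquad\Delta_{x''}U<0\qquad\text{in }O.
\end{equation}

Since $\nabla U=0$ on $\p O$, the field $\xi=(\xi',\xi''):=\chi_O\nabla U$ is Lipschitz in $\R^n$, and $D\xi=\chi_OD^2U$ a.e. By \eqref{eq:split}, $\xi'$ depends only on $x'$ and $\xi''$ depends only on $x''$. Again by \eqref{eq:split}, up to null sets,
$$
O=\{\operatorname{div}_{x'}\xi'>0\}=\{\operatorname{div}_{x''}\xi''<0\}.
$$
Thus $\chi_O$ agrees a.e.\ with a function of $x'$ alone, and also with a function of $x''$ alone. Hence $\chi_O=1$ a.e.

It follows that $F(D^2U)=1$ a.e.\ in $\R^n$, so $U$ is a quadratic polynomial. It is not convex, by \eqref{eq:split}. Lemma \ref{lem:null} now gives $|Z(u_j)\cap B_2|=0$ for large $j$. This is a contradiction, since $Z^*(u_j)$ meets $\p B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Replacing $u$ by $u(A^{1/2}\,\cdot)$, we may assume $A=\Id$. Then $m_F=1$. The concave function $F$ agrees with the trace near $\Id$, so $F(M)\le\tr M$ for every symmetric $M$. By Proposition \ref{prop:trace}, a.e.\ in $\{\nabla u\ne0\}$ we have
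$$
1=F(D^2u)\le\tr(D^2u)^+-\tr(D^2u)^-\le1-\tr(D^2u)^- .
$$
Hence $D^2u\ge0$ and $\Delta u=1$ there. Since $D^2u=0$ a.e.\ on $Z(u)$, the function $u$ is convex, and $Z(u)$ is its set of minimum points. So $u-\min u$ solves the classical obstacle problem.

The set $Z(u)$ is convex, has positive measure, and is not all of $\R^n$. By \cite{EFW}, such a coincidence set is one of the sets listed in the statement.
\end{proof}

\section{Local solutions and directional monotonicity}\label{sec:mono}

We use the non-degeneracy estimate of \cite[Lemma 3.1]{FS}, which holds under (H0)--(H2). If $u$ solves \eqref{eq:fb} near $\overline{B_r(x)}$ and $x$ lies in the closure of $\{\nabla u\ne0\}$, then
\begin{equation}\label{eq:nondeg}
\max_{\p B_r(x)}u\ge u(x)+\frac{r^2}{2n\lambda_1}.
\end{equation}

The next lemma is \cite[Lemma 4.2]{FS}, which is stated there for convex $C^1$ operators. We check that it holds in our setting.

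\begin{lemma}\label{lem:mono}
There is a universal $\tau_0>0$ with the following property. Let $u$ solve \eqref{eq:fb} in $B_1$, let $b\in\R^n$, and set $w:=b\cdot\nabla u-|\nabla u|^2$. If $w\ge-\tau_0$ in $B_1$, then $w\ge0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
We first show that, in the viscosity sense,
\begin{equation}\label{eq:super}
\PP^-(D^2w)\le-c_1\quad\text{in }\{\nabla u\ne0\},\qquad c_1:=\frac{2\lambda_0}{n\lambda_1^2}.
\end{equation}
If $F$ is smooth, differentiating the equation gives
$$
F_{ij}(D^2u)\,\p_{ij}w=-2F_{ij}(D^2u)\,\p_{ik}u\,\p_{jk}u\le-2\lambda_0\tr\bigl((D^2u)^2\bigr).
$$
Also $1=F(D^2u)^2\le n\lambda_1^2\tr((D^2u)^2)$, and \eqref{eq:super} follows.

For general $F$, mollify it and subtract a constant to restore (H0). In a ball compactly contained in $\{\nabla u\neq0\}$, solve the mollified equation with boundary values $u$. These solutions are smooth and converge to $u$ in $C^1_{\rm loc}$, so \eqref{eq:super} passes to the limit.

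Suppose now that $w(y)<0$ for some $y\in B_{1/2}$. The function $w+c_1|x-y|^2/(4n\lambda_1)$ has a negative minimum on $\overline{B_{1/2}(y)}$. At a minimum point $w<0$, so $\nabla u\neq0$. By \eqref{eq:super}, this point lies on $\p B_{1/2}(y)$. There $w<-c_1/(16n\lambda_1)$, which is impossible if $\tau_0:=c_1/(16n\lambda_1)$.
\end{proof}

A priori $u$ may take different values on different parts of $Z(u)$. Monotonicity alone therefore does not make $Z(u)$ a subgraph. The classification supplies what is missing.

\begin{lemma}\label{lem:cone}
Assume also {\rm(H3)}, and let $u$ solve \eqref{eq:fb} in a ball $B$. Suppose that $\p_eu\ge0$ in $B$ for all $e$ in a relatively open set $\mathcal C$ of unit vectors. If $y\in Z(u)$, $e\in\mathcal C$, $t>0$ and $y-te\in B$, then $y-te\in Z(u)$.
\end{lemma}

\begin{proof}
Since $Z(u)$ is closed in $B$, it suffices to prove this for each $y\in Z(u)$ and all small $t$. Suppose that $y-t_je\notin Z(u)$ with $t_j\downarrow0$. A subsequence of $t_j^{-2}(u(y+t_j\,\cdot)-u(y))$ converges to a global solution $U$. We have $\nabla U(0)=0$ and $\p_{e'}U\ge0$ for all $e'\in\mathcal C$. By \eqref{eq:nondeg}, $U$ is not constant in any neighborhood of $-e$.

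If $U$ is a polynomial of degree at most two, each $\p_{e'}U$ is linear and nonnegative, hence zero. Then $U$ is constant, a contradiction. Otherwise $U$ is convex by Theorem \ref{thm:global}, and $0$ is a minimum point. By monotonicity, $U(-te')=U(0)$ for all $t>0$ and $e'\in\mathcal C$. So $U$ is constant near $-e$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:fb}}\label{sec:fb}

Write $u_s:=s^{-2}(u(s\,\cdot)-u(0))$. A \emph{half-space solution} is a function $\frac\gamma2[(x\cdot\nu)_+]^2$, where $|\nu|=1$ and $\gamma=1/(A\nu\cdot\nu)\le1/\lambda_0$.

\emph{Step 1: thickness gives flatness.} Given $\tau>0$, we claim that there are $r_0,c'>0$ with the following property. If $\delta_r(u,0)\ge\e$ for some $r\le r_0$, then for some $s\in[c'r,r]$ the function $u_s$ is within $\tau$ of a half-space solution in $C^1(B_1)$.

Otherwise there are solutions $u^k$ and radii $r_k\to0$, with $\delta_{r_k}(u^k,0)\ge\e$, for which no $s\in[r_k/k,r_k]$ works. By Theorem \ref{thm:match}, a subsequence of $u^k_{r_k}$ converges in $C^1_{\rm loc}$ to a global solution $U$. By \eqref{eq:nondeg}, $U$ is not constant near $0$, so $0\in\p Z(U)$. Limits of critical points are critical points, so $\operatorname{MD}(Z(U)\cap\overline B_1)\ge\e$. In particular $U$ is not a polynomial of degree at most two.

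By Theorem \ref{thm:global}, $U$ solves the classical obstacle problem, and $Z(U)$ is convex with nonempty interior. Thus $Z(U)$ has positive density at $0$. By Caffarelli's theorem \cite{Caff,Caff2}, the blow-ups of $U$ at $0$ are half-space solutions. So $U_t$ is within $\tau/2$ of one of them, for some $t\in(0,1)$. Then $s=tr_k$ works for large $k$, a contradiction.

\emph{Step 2: flatness gives a Lipschitz graph.} Let $a\in(0,1/2]$, and let $H$ be a half-space solution with normal $\nu$. For every unit vector $e$ with $e\cdot\nu>a$,
$$
\frac1{a\lambda_0}\p_eH-|\nabla H|^2\ge0\qquad\text{in }B_1.
$$
Suppose that $u_s$ is within $\tau$ of $H$ in $C^1(B_1)$, with $\tau$ small in terms of $a$. Lemma \ref{lem:mono} then gives $\p_eu_s\ge0$ in $B_{1/2}$ for all these $e$.

By Lemma \ref{lem:cone}, within $B_{1/2}$ the set $Z(u_s)$ contains the backward cone $\{y-te:\ t>0,\ e\cdot\nu>a\}$ of each of its points $y$. Since $0\in\p Z(u_s)$, the backward cone at $0$ lies in $Z(u_s)$ and the forward cone misses it. Hence, in $B_{1/8}$, the set $Z(u_s)$ is a subgraph in the direction $\nu$, with Lipschitz constant at most $a/\sqrt{1-a^2}$.

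Taking $a=1/2$ and using Step 1, we conclude that $Z(u)$ is a Lipschitz subgraph in $B_{cr}$, where $c:=c'/8$.

\emph{Step 3: the graph is $C^1$.} Let $z\in\p Z(u)\cap B_{cr}$. By Step 2, $\delta_t(u,z)$ is bounded below for small $t$. So Steps 1 and 2 apply at $z$ with any $a\in(0,1/2]$. They give a neighborhood of $z$ in which the normal to the graph, defined almost everywhere, oscillates by at most $Ca$. The normal therefore has a continuous representative, and the graph is $C^1$.

Finally, let $x$ be any free boundary point. If $\limsup_{r\to0}\delta_r(u,x)>0$, then $\p Z(u)$ is $C^1$ near $x$ by what we have proved. Otherwise $\delta_r(u,x)\to0$. Suppose that some blow-up at $x$ is not a quadratic polynomial. By \eqref{eq:nondeg} and Theorem \ref{thm:global}, it is then constant on a ball. By \eqref{eq:nondeg} again, the gradients of the approximating rescalings vanish on a fixed smaller ball. This contradicts $\delta_r(u,x)\to0$.\qed

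\end{document}
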